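\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\FF}{{\mathbf F}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\EE}{{\mathscr E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Elevated rank in positive characteristic by a single descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=\kappa(u)$, with $\kappa$ a finite field of odd characteristic.
B.~Conrad, K.~Conrad, and Helfgott found non-isotrivial elliptic curves
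over $F(T)$ that have rank $1$ although all of their specializations over
$F$ have root number $1$. Their computation of the rank uses a
specialization theorem for abelian varieties, the Chebotarev density
theorem, and the \'etale cohomology of N\'eron models.

We give a short proof of their whole theorem. The rank is computed by one
descent via $2$-isogeny in the polynomial ring $\overline{\kappa}[u,T]$,
where every unit is a square and the discriminant has only two prime
factors.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a global field. An elliptic curve $\EE_\eta$ over $K(T)$ is the
generic fiber of a minimal elliptic surface $\EE\to\PP^1_K$, and one says
that it has {\em elevated rank} if
$$
\rank \EE_t(K) > \rank \EE_\eta(K(T))
$$
for all $t\in\PP^1(K)$ outside a finite set. The {\em parity conjecture}
predicts that $(-1)^{\rank E(K)}=W(E)$ for each elliptic curve $E$ over
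$K$, where $W(E)=\prod_v W_v(E)$ is the product of the local root numbers.
Under this conjecture, a family has elevated rank when the root numbers of
its fibers are constant and disagree with the parity of its generic rank.

Over $\QQ$, families of this kind were found by Cassels and Schinzel
\cite{cs} and by Rohrlich \cite{rohrlich1}. They are isotrivial (the
$j$-invariant does not depend on $T$), and standard conjectures imply that
every example over $\QQ$ must be so \cite[App.~A]{cch}. B.~Conrad,
K.~Conrad, and Helfgott \cite{cch} discovered that function fields behave
differently.

To describe their example, let $\kappa$ be a finite field of characteristic
$p\neq 2$, put $F=\kappa(u)$, and fix $c,d\in\kappa^\times$. For an element
$A\neq 0,-1/4$ of a field of characteristic $\ne 2$, the elliptic curve
$$
E_A : y^2=x^3+Ax^2-A^3x
$$
has discriminant and $j$-invariant
\begin{equation}\label{Dj}
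\Delta=16A^8(1+4A),\qquad j=\frac{256(1+3A)^3}{A^2(1+4A)}.
\end{equation}
The example is the following curve over $F(T)$:
\begin{equation}\label{family}
\EE_\eta=E_A,\qquad A=c(T^2+u)^{2p}+du.
\end{equation}
Our purpose is to give a short proof of the main result of \cite{cch}.

\begin{theorem}[{\cite[Thm.~1.1]{cch}}]\label{mainthm}
The curve $(\ref{family})$ is non-isotrivial and has the following
properties.
\begin{enumerate}
\item For each $t\in\PP^1(F)$, the fiber $\EE_t$ is an elliptic curve with
$W(\EE_t)=1$.
\item For each $t\in F$, the group $\EE_t(F)$ has positive rank.
\item The group $\EE_\eta(F(T))$ has rank $1$.
\end{enumerate}
Consequently $W(\EE_t)=-(-1)^{\rank\EE_\eta(F(T))}$ for all $t\in\PP^1(F)$,
and the parity conjecture over $F$ implies that $\EE_\eta$ has elevated
rank.
\end{theorem}

The only earlier proof that we know is the original one. Most of its length
goes into the upper bound in (3), which occupies \cite[\S\S4--6]{cch}. There
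the variable $u$ is specialized. One needs a theorem on the injectivity of
specialization modulo $2$, a Chebotarev argument to find suitable values of
$u$, and a study of Selmer groups through N\'eron models and \'etale
cohomology. Part (2) is proved separately in \cite[\S2]{cch}, by a
Nagell--Lutz theorem in characteristic $p$ that rests on finite flat group
schemes.

Our observation is that all of these arguments become unnecessary if $u$ is
kept as a variable. The proof has three steps.

\underline{Step 1}: We show that $E_A$ has rank $1$ over a rational function
field in any number of variables, provided $A$ and $1+4A$ are absolutely
irreducible polynomials. The tool is the classical descent via $2$-isogeny,
in the form given by Tate \cite[Ch.~III]{st}. (For descent over function
fields of one variable, see Gillibert--Levin \cite{gl}, and especially
Zywina \cite[\S\S3--5]{zywina}, who uses the same descent maps in
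characteristic $0$.)

\underline{Step 2}: We show that $W(E_a)=1$ if $a\in F$ has non-zero
constant derivative and only poles of even order. The idea here is that of
\cite[\S3]{cch} and goes back to \cite{ccg}: the signs from the places of
multiplicative reduction are controlled by a discriminant. We only shorten
the calculation. Since the poles have even order, $E_a$ is visibly a
quadratic twist of a semistable curve at each place. Hence no general
criteria for reduction types are needed, and neither $p=3$ nor the place
$u=\infty$ requires a separate calculation.

\underline{Step 3}: We check these hypotheses for (\ref{family}). Step 1
gives (2) when applied in one variable and (3) when applied in two. Step 2
gives (1), except for the constant fiber at $t=\infty$.

These steps occupy \S\ref{descent}, \S\ref{roots}, and \S\ref{final}. Beyond
the basic theory of elliptic curves, we use the Lang--N\'eron theorem and the
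formal properties of local $\varepsilon$-factors. Both are stated where they
are needed. No result of \cite{cch} is used.

We write $\chi$ for the quadratic character of $\kappa$ and $\chi_v$ for
that of the residue field at a place $v$ of $F$, so
$\chi_v(z)=\chi(z)^{\deg v}$ for $z\in\kappa^\times$. Valuations have value
group $\ZZ$, and $f'$ denotes the derivative of $f$.

\section{Descent and rank for $y^2=x^3+Ax^2-A^3x$}\label{descent}

We first recall two standard lemmas. They are usually stated over number
fields, so we include proofs that work over any field $K$ of characteristic
$\neq 2$. Take $A,B\in K$ with $B(A^2-4B)\ne 0$, and consider
$$
E:y^2=x^3+Ax^2+Bx,\qquad \widehat E:y^2=x^3-2Ax^2+(A^2-4B)x.
$$
There is a separable isogeny
$$
\phi:E\to\widehat E,\qquad
\phi(x,y)=\left(\frac{y^2}{x^2},\frac{y(B-x^2)}{x^2}\right),
$$
with kernel $\{O,(0,0)\}$. The same construction applied to $\widehat E$,
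followed by the scaling $(x,y)\mapsto(x/4,y/8)$, gives
$\widehat\phi:\widehat E\to E$ with $\widehat\phi\circ\phi=[2]$
\cite[III.4.5]{silverman}. Define $\alpha:E(K)\to K^\times/(K^\times)^2$ by
$$
\alpha(O)=1,\qquad \alpha(0,0)=B,\qquad \alpha(x,y)=x\ \text{ if }x\neq0.
$$
Define $\widehat\alpha$ on $\widehat E(K)$ in the same way, with
$\widehat\alpha(0,0)=A^2-4B$.

\begin{lemma}\label{rankformula}
The maps $\alpha$ and $\widehat\alpha$ are homomorphisms. If $E(K)$ is
finitely generated, then
\begin{equation}\label{tateformula}
2^{\,2+\rank E(K)}=\#\im\alpha\cdot\#\im\widehat\alpha.
\end{equation}
\end{lemma}

\begin{proof}
The Kummer map for $\phi$ is an injective homomorphism
$$
\widehat E(K)/\phi(E(K))\hookrightarrow
{\rm H}^1(K,\ZZ/2\ZZ)=K^\times/(K^\times)^2.
$$
It sends $P$ to the class of $z$, where $K(\sqrt z)$ is the field of
definition of a point of $\phi^{-1}(P)$. Suppose $P=(X,Y)=\phi(x,y)$ with
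$X\ne0$, and put $w=y/x$. Then
$$
w^2=X=x+A+B/x,\qquad Y/w=B/x-x.
$$
Thus $x=(X-A-Y/w)/2$ and $y=wx$, so $K(x,y)=K(w)=K(\sqrt X)$. The points
over $P=(0,0)$ are the $(x,0)$ with $x^2+Ax+B=0$, and their field of
definition is $K(\sqrt{A^2-4B})$. Hence the Kummer map is $\widehat\alpha$.
Likewise, $\alpha$ is a homomorphism with kernel
$\widehat\phi(\widehat E(K))$.

If $E(K)$ is finitely generated then so is $\widehat E(K)$, and both images
are finite. For homomorphisms with finite kernel and cokernel, the ratio
$\#\coker/\#\ker$ is multiplicative under composition. On $K$-points it
equals $\frac12\#\im\widehat\alpha$ for $\phi$, it equals
$\frac12\#\im\alpha$ for $\widehat\phi$, and it equals $2^{\rank E(K)}$ for
$[2]$.
\end{proof}

\begin{lemma}\label{even}
If $v$ is a discrete valuation on $K$ with $v(A)\ge0$ and $v(B)=0$, then
every class in $\im\alpha$ has even valuation at $v$.
\end{lemma}

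\begin{proof}
This is clear for the images of $O$ and $(0,0)$. For any other point, the
equation $y^2=x(x^2+Ax+B)$ gives $2v(y)=v(x)$ if $v(x)>0$, and
$2v(y)=3v(x)$ if $v(x)<0$.
\end{proof}

The next theorem contains everything we need about ranks. We use the
following case of the Lang--N\'eron theorem \cite[Thm.~1]{ln}: if $L$ is a
finitely generated extension of an algebraically closed field
$\overline k$, and $E$ is an elliptic curve over $L$ with
$j(E)\notin\overline k$, then $E(L)$ is finitely generated.

\begin{theorem}\label{rankone}
Let $k$ be a field of characteristic $\ne2$ and let $K=k(X_1,\dots,X_n)$ be
a rational function field. Let $A\in k[X_1,\dots,X_n]$, and assume that $A$
and $1+4A$ are irreducible over $\overline k$. Then $E_A(K)$ has rank $1$.
\end{theorem}

\begin{proof}
By (\ref{Dj}) we have $j(E_A)\notin\overline k$, so
$E_A(\overline k(X_1,\dots,X_n))$ and its subgroup $E_A(K)$ are finitely
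generated. Here $B=-A^3$, and the isogenous curve
$$
\widehat E_A:y^2=x^3-2Ax^2+A^2(1+4A)x
$$
contains the point $(A,2A^2)$. Modulo squares,
$$
\alpha(0,0)=-A,\qquad \widehat\alpha(0,0)=1+4A,\qquad
\widehat\alpha(A,2A^2)=A.
$$
Since $A$ and $1+4A$ are non-associate primes, $\#\im\alpha\ge2$ and
$\#\im\widehat\alpha\ge4$. By (\ref{tateformula}), the rank is at least $1$.

For the upper bound we may replace $k$ by $\overline k$. Then
$k[X_1,\dots,X_n]$ is a unique factorization domain whose units are all
squares, so its primes (up to scalars) form an $\FF_2$-basis of
$K^\times/(K^\times)^2$. Lemma \ref{even}, applied to $E_A$ and to
$\widehat E_A$, now gives
\begin{equation}\label{images}
\im\alpha\subseteq\langle A\rangle,\qquad
\im\widehat\alpha\subseteq\langle A,\,1+4A\rangle.
\end{equation}
The right side of (\ref{tateformula}) is therefore at most $8$, and the rank
is at most $1$.
\end{proof}

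\section{Root numbers}\label{roots}

The local formulas that we need are well known; see
\cite[Props.~2,~3]{rohrlich1} and \cite{rohrlich2}. We recall their
derivation to make clear that they hold in every odd characteristic.

\begin{lemma}\label{local}
Let $\KK$ be a local field whose residue field has odd order $q$ and
quadratic character $\chi_\KK$. Let $E$ be an elliptic curve over $\KK$ with
good or multiplicative reduction.
\begin{enumerate}
\item The root number of $E$ is $-1$ if the reduction is split
multiplicative, and is $1$ otherwise.
\item The quadratic twist of $E$ by an element of odd valuation has root
number $\chi_\KK(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\rho,N)$ be the complex Weil--Deligne representation attached to
${\rm H}^1$ of an elliptic curve over $\KK$, with underlying space $V$.
Write $I$ for the inertia group and $\Phi$ for a geometric Frobenius. By
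definition, the root number is $z/|z|$, where
\begin{equation}\label{eps}
z=\varepsilon(\rho)\cdot\det\bigl(-\Phi\mid V^I/(V^I\cap\ker N)\bigr)
\end{equation}
\cite[\S4.1]{tate}. The factor $\varepsilon$ is multiplicative in exact
sequences, and $\varepsilon(\mu)\varepsilon(\mu^{-1}|\cdot|^s)$ is a
positive multiple of $\mu(-1)$ for every quasi-character $\mu$ of
$\KK^\times$ and every real $s$ \cite[\S3.4]{tate}.

For $E$ itself, $\rho$ is unramified with determinant $|\cdot|^{-1}$. Its
semisimplification is therefore $\mu\oplus\mu^{-1}|\cdot|^{-1}$ with $\mu$
unramified, and $\varepsilon(\rho)>0$. If the reduction is good then $N=0$,
so the determinant in (\ref{eps}) is $1$. If it is multiplicative, the Tate
curve shows that $V/\ker N$ is a line on which $\Phi$ acts by $q$ in the
split case and by $-q$ in the non-split case. This proves (1).

The twist in (2) replaces $\mu$ by $\mu\omega$, with $\omega$ a ramified
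quadratic character. Now $V^I=0$, so the root number is
$(\mu\omega)(-1)=\omega(-1)$. This equals $\chi_\KK(-1)$ because $q$ is odd.
\end{proof}

We also need the formula of Pellet and Stickelberger \cite[Cor.~1]{swan}, in
even degree.

\begin{lemma}\label{pellet}
Let $f\in\kappa[u]$ be monic of degree $2n$, with distinct roots
$\gamma_1,\dots,\gamma_{2n}\in\overline\kappa$ and with $r$ irreducible
factors. Then
$$
(-1)^r\chi(-1)^n=\chi\Bigl(\prod_i f'(\gamma_i)\Bigr).
$$
\end{lemma}

\begin{proof}
Put $\delta=\prod_{i<j}(\gamma_i-\gamma_j)$, so that
$\prod_i f'(\gamma_i)=(-1)^n\delta^2$. Frobenius permutes the $2n$ roots in
$r$ cycles, so it multiplies $\delta$ by $(-1)^{2n-r}$. Thus
$\delta\in\kappa$ exactly when $r$ is even; that is,
$\chi(\delta^2)=(-1)^r$.
\end{proof}

\begin{theorem}\label{rootone}
Let $a\in F$. If $a'\in\kappa^\times$ and every pole of $a$ on
$\PP^1_\kappa$ has even order, then $W(E_a)=1$.
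\end{theorem}

\begin{proof}
The function $a$ has a pole at $\infty$, since otherwise $a'$ would vanish
there. Hence the zeros of $a$ and of $1+4a$ are finite places, and they are
simple because $a'\in\kappa^\times$. Let $2n$ be the degree of the polar
divisor of $a$. The zero divisors of $a$ and $1+4a$ also have degree $2n$.

By (\ref{Dj}), $E_a$ has good reduction except at places $v$ of the
following three kinds. We apply Lemma \ref{local} to each.

\begin{itemize}
\item {\em Zeros of $a$.} Here $v(a)=1$. The substitution
$(x,y)=(aX,a^2Y)$ gives
$$aY^2=X^3+X^2-aX.$$
This is the twist by $a$ of a curve with nodal reduction $Y^2=X^3+X^2$, so
$W_v(E_a)=\chi_v(-1)$.

\item {\em Poles of $a$.} Write $a=\pi^{-2m}e$ with $\pi$ a uniformizer, $e$
a unit, and $m>0$. The substitution $(x,y)=(\pi^{-3m}X,\pi^{-4m}Y)$ gives
$$\pi^mY^2=X^3+\pi^meX^2-e^3X.$$
This is the twist by $\pi^m$ of a curve with smooth reduction
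$Y^2=X^3-e^3X$, so $W_v(E_a)=\chi_v(-1)^m$.

\item {\em Zeros of $1+4a$.} The reduction is $y^2=x(x-1/8)^2$. The tangents
at its node have slopes $\pm\sqrt{1/8}$, so the reduction is split exactly
when $\chi_v(2)=1$. Thus $W_v(E_a)=-\chi_v(2)$.
\end{itemize}

Let $r$ be the number of places of the third kind. Multiplying over all
places,
\begin{equation}\label{global}
W(E_a)=\chi(-1)^{2n}\cdot\chi(-1)^n\cdot(-1)^r\chi(2)^{2n}
=(-1)^r\chi(-1)^n.
\end{equation}
Since the poles have even order, we can write $1+4a=\lambda f/g^2$ with
$\lambda\in\kappa^\times$ and with $f,g\in\kappa[u]$ monic and coprime. The
polynomial $f$ is separable of degree $2n$ and has $r$ irreducible factors.
Differentiating at a root $\gamma_i$ of $f$ gives
$4a'=\lambda f'(\gamma_i)/g(\gamma_i)^2$, so
$$
\prod_i f'(\gamma_i)=\Bigl((4a'/\lambda)^n\prod_i g(\gamma_i)\Bigr)^2.
$$
The quantity being squared is non-zero and Galois-invariant, so it lies in
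$\kappa^\times$. By Lemma \ref{pellet}, the right side of (\ref{global})
is $1$.
\end{proof}

\section{Generic rank and elevated rank}\label{final}

It remains to apply Theorems \ref{rankone} and \ref{rootone} to the family
(\ref{family}).

\begin{proof}[Proof of Theorem $\ref{mainthm}$]
Since $A\notin F$, formula (\ref{Dj}) shows that $\EE_\eta$ is
non-isotrivial.

(1) Let $t\in F$, and put $s=t^2+u$ and $a=cs^{2p}+du$. Then $a'=d$. In
particular $a\notin\kappa$, so $\EE_t=E_a$ is an elliptic curve. Since
$\ord_\infty(t^2)\neq-1$, the function $s$ has a pole at $\infty$. It
follows that $a$ and $s$ have the same poles, and that $v(a)=2p\,v(s)$ at
each of them. Theorem \ref{rootone} gives $W(\EE_t)=1$.

For $t=\infty$, write $A=T^{4p}C$, where $C\in F[1/T]$ takes the value $c$
at $T=\infty$. The substitution $(x,y)=(T^{6p}X,T^{9p}Y)$ gives
$$
Y^2=X^3+T^{-2p}CX^2-C^3X.
$$
Hence $\EE_\infty$ is the elliptic curve $Y^2=X^3-c^3X$. It has good
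reduction at every place of $F$, so $W(\EE_\infty)=1$.

(2) For $t\in F$, the element $a$ above is transcendental over $\kappa$.
Theorem \ref{rankone}, applied to the polynomial ring $\kappa[a]$, shows
that the subgroup $E_a(\kappa(a))$ of $\EE_t(F)$ has rank $1$.

(3) Put $S=T^2+u$, so that $\kappa[u,T]=\kappa[S,T]$. For any
$\lambda\in\kappa$,
$$
A+\lambda=(cS^{2p}+dS+\lambda)-dT^2.
$$
The polynomial in parentheses has derivative $d$, so it has simple roots and
is not a square in $\overline\kappa(S)$. As a quadratic in $T$ with constant
leading coefficient, $A+\lambda$ is therefore irreducible in
$\overline\kappa[S,T]$. The cases $\lambda=0$ and $\lambda=1/4$ are the
hypotheses of Theorem \ref{rankone}, so $\EE_\eta$ has rank $1$ over
$\kappa(S,T)=F(T)$. The same holds over $\overline\kappa(u,T)$.

By (1) and (3), $W(\EE_t)=-(-1)^{\rank\EE_\eta(F(T))}$ for all
$t\in\PP^1(F)$. Finally, assume the parity conjecture over $F$. For every
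$t\in F$ the rank of $\EE_t(F)$ is even by (1) and positive by (2). It is
thus at least $2$, which exceeds the generic rank.
\end{proof}

\begin{remark}
The bounds (\ref{images}) use two facts at once: all constants are squares,
and $A$ and $1+4A$ each have a single prime factor. These cannot both hold
after $u$ is specialized to a constant $u_0$, because $A$ and $1+4A$ then
become $p$th powers of quartics in $T$. Over $\overline\kappa$ the quartics
split. Over the finite field $\kappa(u_0)$ they may be irreducible, but a
non-square constant doubles both bounds, and the same argument gives only
rank $\le3$. This is also the bound reported for the specialized curves in
\cite[\S4]{cch}.
\end{remark}

\end{document}
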